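\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\title{The Morse Index of Min-max Two Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every metric on a closed manifold $M$, we prove that the width of a nontrivial class in $\pi_{k+2}(M)$ is realized by harmonic spheres of total Morse index at most $k$. For $k=1$ and $\dim M\geq5$, we show that total index exactly one occurs for generic metrics and all nontrivial classes if and only if the Hurewicz map of the universal cover is injective on $\pi_3$. In every dimension at least three, we find open sets of metrics whose width is realized only by stable spheres.
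\end{abstract}
\maketitle

\section{Introduction}

A critical point found by min-max over $k$-dimensional families is expected to have Morse index at most $k$, and exactly $k$ if it is nondegenerate. For the energy of maps from $S^2$, bubbling puts both expectations in doubt. Sacks and Uhlenbeck \cite{SU} constructed harmonic spheres by perturbing the energy, and Micallef and Moore \cite{MM} bounded the index of one such sphere. Jost \cite{J} and Colding and Minicozzi \cite{CM} showed that the min-max value itself, the \emph{width} $W$, is the total energy of finitely many harmonic spheres. For a class in $\pi_3(M)$ and a generic metric, Sun \cite{Sun} proved that these spheres can be chosen with total index at most one. Whether they can all be stable was left open there.

The answer depends on the Hurewicz map of the universal cover,
\[h:\pi_3(M)\cong\pi_3(\tM)\to H_3(\tM;\mathbb Z).\]
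This map is injective when $\pi_2(M)=0$, for instance when $M$ is a compact Lie group.

\begin{theorem}[Main Theorem]\label{main}
Let $M$ be a closed manifold of dimension at least five for which $h$ is injective. For a generic metric on $M$ and every nontrivial $\beta\in\pi_3(M)$, there are harmonic spheres $u_1,\dots,u_m$ such that
\begin{enumerate}
\item $\sum_i E(u_i)=W$,
\item $\sum_i \Index(u_i)=1$,
\end{enumerate}
where $W$ is the width of $\beta$. The collection $\{u_i\}$ is the varifold limit of a min-max sequence.
\end{theorem}

No assumption is made on the number of bubbles or on their multiplicities. For the upper bound, we remove genericity from Sun's theorem and allow any number of parameters.

\begin{theorem}\label{upper}
Let $(M,g)$ be any closed Riemannian manifold, $k\geq1$, and $\beta\in\pi_{k+2}(M)$ nontrivial. Then some min-max sequence for $\beta$ bubble converges to harmonic spheres $u_1,\dots,u_m$ with
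\[\sum_iE(u_i)=W,\qquad\sum_i\Index(u_i)\leq k.\]
\end{theorem}

The bound is attained on the round $S^{k+2}$, where the width of the generator is realized only by a great sphere, of index $k$. The next result shows that the hypothesis on $h$ in Theorem \ref{main} is necessary.

\begin{theorem}\label{examples}
Let $M$ be closed with $\dim M\geq3$. Suppose that a nontrivial $\beta\in\pi_3(M)$ is represented by a smooth map into the union of finitely many disjoint embedded two-spheres and finitely many arcs. Then, for a nonempty open set of metrics, every harmonic sphere of energy at most $W$ is stable. If $\dim M\geq5$, every $\beta\in\ker h$ has such a representative.
\end{theorem}

For minimal hypersurfaces, the generic equality of the index and the number of parameters is a theorem of Marques--Neves \cite{MN1,MN2} and Zhou \cite{Z}. Its one-parameter analogue for harmonic spheres is the form of the Morse index conjecture discussed in \cite{Sun}. Theorem \ref{examples}, applied to the Hopf class of $S^2\times T^{n-2}$, disproves this analogue in every dimension $n\geq3$. For $n\geq5$, Theorems \ref{main} and \ref{examples} say exactly on which manifolds it holds. We do not know whether Theorem \ref{main} is true in dimensions three and four, where minimal spheres can cross in a persistent way. We prove no lower bound for $k\geq2$.

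Theorem \ref{upper} combines known tools: Struwe's monotonicity trick \cite{St2}, Lamm's energy identity \cite{L2}, and a deformation in the spirit of \cite{LS,FG}. Michelat \cite{Mi} showed in an abstract setting that Struwe's entropy condition is compatible with index bounds. Related bounds appear in \cite{R} for the viscosity method and in \cite{CZ,GZ} for spheres of prescribed mean curvature. The main new content of this paper is in Theorems \ref{main} and \ref{examples}.

\subsection{Idea of the Proof for Theorem \ref{main}}
In codimension one, the lower bound uses the local minimizing property of strictly stable surfaces \cite{W2}. Bubble trees do not have this property: two oppositely oriented copies of a stable sphere lose area when the neck between them opens. So we allow a sweepout to pass through stable spheres, and construct a detour around them.

Suppose that $W$ is realized only by strictly stable covers of disjoint embedded surfaces, with union $\Sigma$. We first enlarge $g$ to a metric $G$ that agrees with $g$ on $\Sigma$ and grows steeply away from it. Strict stability implies that the width does not change. In a tight sweepout for $G$, the slices of nearly maximal area have almost all their area close to $\Sigma$. The difference between $G$-area and $g$-area pays for cutting their necks and pushing them into $\Sigma$. There they can be reduced to a normal form that depends only on their degrees.

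An interval of high slices can therefore be replaced by a lower path through this normal form. The replacement preserves the homology class in $\tM$. If $h$ is injective it preserves the homotopy class, which contradicts the definition of $W$. It remains to deal with branched covers, whose index varies with the branch points (see \cite{MR}) and which can be degenerate for generic metrics. We show that generically a strictly stable surface with a degenerate cover also has a cover of the same degree and of index one.

Section 2 collects definitions and cited results. Section 3 proves Theorem \ref{upper}. Section 4 constructs $G$, Section 5 proves Theorem \ref{main}, and Section 6 proves Theorem \ref{examples}. The appendices treat compactness and generic metrics.

\section{Background Material}

Throughout, $(M,g)$ is closed, connected and isometrically embedded in $\R^N$, and $\Pi$ is the nearest point projection onto $M$. \emph{Generic} means belonging to a residual set of smooth metrics in the $C^\infty$ topology.

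\subsection{Harmonic spheres}
The energy of $u:S^2\to M$ is $E(u)=\frac12\int|\nabla u|^2$. We have $\Area(u)\leq E(u)$, with equality for conformal maps. A \emph{harmonic sphere} is a nonconstant harmonic map $S^2\to M$. It is a conformal branched minimal immersion. Its \emph{index} is that of the second variation of $E$, and it is \emph{stable} if the index is zero. A \emph{collection} is a finite list of harmonic spheres, with repetitions allowed.

Let $\Sigma$ be an embedded minimal sphere or projective plane, with normal bundle $\nu$. Let $\sigma:S^2\to\Sigma$ be a conformal covering map, with one or two sheets respectively. Let $\Rat_d$ be the connected complex manifold of rational maps of degree $d$. Up to a reflection of the domain, a harmonic sphere with image in $\Sigma$ has the form $u=\sigma\circ f$ with $f\in\Rat_d$. We call it a \emph{cover of degree $d$}. Its energy is $dE(\sigma)$. The second variation of area on sections of $u^*\nu$ is
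\[I_u(V)=\int|\nabla V|^2-\int\langle PV,V\rangle\,dA_u,\]
where $P$ is a symmetric endomorphism field of $\nu$ and $dA_u$ is the induced area form. Let $\lambda_1(u)\leq\lambda_2(u)\leq\cdots$ be the eigenvalues of $I_u$ with respect to $\int|V|^2dA_u$. We call $u$ \emph{strictly stable} if $\lambda_1(u)>0$. Pulling back sections gives $\lambda_1(u)\leq\lambda_1(\sigma)$.

For branched minimal spheres, the indices of energy and area are equal \cite[Theorem 1.1]{EM}. So $\Index(u)$ is the number of negative $\lambda_i(u)$.

\subsection{Bubble convergence}
\begin{definition}
Maps $v_j:S^2\to M$ \emph{bubble converge} to a collection $\{u_i\}$ if there are M\"obius maps $\phi_{i,j}$ and finite sets $Z_i\subset S^2$ such that:
\begin{enumerate}
\item $v_j\circ\phi_{i,j}\to u_i$ in $W^{1,2}_{loc}(S^2\setminus Z_i)$;
\item for compact $K_i\subset S^2\setminus Z_i$, the sets $\phi_{i,j}(K_i)$ are pairwise disjoint for large $j$;
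\item $E(v_j)\to\sum_iE(u_i)$.
\end{enumerate}
We say \emph{in $C^l$} if the convergence in (1) holds in $C^l_{loc}$.
\end{definition}
Bubble convergence implies varifold convergence \cite{CM}. The following version of Parker's theorem \cite{P} is proved in Appendix \ref{appA}.

\begin{lemma}\label{compact}
Let $g_j\to g$ in $C^1$ be smooth metrics, and let $v_j$ be $g_j$-harmonic spheres of bounded energy. Then their energies are bounded away from zero, and a subsequence bubble converges in $C^1$ to a collection of $g$-harmonic spheres. Every neighborhood of the image of this collection contains $v_j(S^2)$ for large $j$.
\end{lemma}

\subsection{Min-max theory}
A \emph{sweepout} is a continuous family $\gamma_t\in C^0\cap W^{1,2}(S^2,M)$, $t\in D^k$, such that $\gamma_t$ is constant for $t\in\partial D^k$. Collapsing the boundary slices gives a map $S^{k+2}\to M$. Let $\Omega_\beta$ consist of the sweepouts for which this map is freely homotopic to $\beta$. The \emph{width} is
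\[W=W(g)=\inf_{\gamma\in\Omega_\beta}\max_tE(\gamma_t).\]
A \emph{min-max sequence} is a sequence of slices $\gamma^j_{t_j}$, with $\gamma^j\in\Omega_\beta$, such that $E(\gamma^j_{t_j})$ and $\max_tE(\gamma^j_t)$ tend to $W$. A collection \emph{realizes} $W$ if its total energy is $W$.

Mollifying and projecting approximates any sweepout by smooth ones, uniformly in $C^0\cap W^{1,2}$. If all slices have small energy, the Poincar\'e inequality shows that their averages over balls of any radius stay close to $M$. Projecting these averages deforms the sweepout to constant slices. Hence $W>0$ when $\beta\neq0$.

\begin{theorem}[{\cite[Proposition 1.2, Theorem 1.8]{CM}}]\label{CM}
Let $k=1$ and $\beta\neq0$. Then $W=\inf_{\gamma\in\Omega_\beta}\max_t\Area(\gamma_t)$. There are $\gamma^j\in\Omega_\beta$ with $\max_tE(\gamma^j_t)\to W$ and the following property. If $\Area(\gamma^j_{t_j})\to W$ along a subsequence, then a further subsequence converges as varifolds to a collection realizing $W$.
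\end{theorem}
The last statement is the sequential form of their theorem, obtained from it by Lemma \ref{compact}.

On the complete Hilbert manifold $\mathcal N=W^{2,2}(S^2,M)$, consider the smooth functionals
\[B(u)=\tfrac12\int|\Delta u|^2,\qquad E_\eps=E+\eps B.\]

\begin{theorem}[{Lamm \cite{L1}, \cite[Theorem 1.1, Remark 1.2]{L2}}]\label{Lamm}
For $\eps>0$, $E_\eps$ satisfies the Palais--Smale condition and its critical points are smooth. Let $v_j$ be critical points of $E_{\eps_j}$, where $\eps_j\to0$. Suppose that $E_{\eps_j}(v_j)$ is bounded and $\eps_j\log(1/\eps_j)B(v_j)\to0$. Then a subsequence bubble converges in $C^\infty$ to a collection of harmonic spheres. The maps $\phi_{i,j}$ are rescalings by factors $r_{i,j}$ with $\eps_j/r_{i,j}^2\to0$.
\end{theorem}

\section{Unstable Lemma}

In this section sweepouts are continuous into $\mathcal N$, and balls are taken in the $W^{2,2}$ norm. The first lemma lowers a $k$-parameter family near critical points with more than $k$ negative directions.

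\begin{lemma}[Unstable lemma]\label{unstable}
Let $\mathcal K$ be a compact set of nonconstant critical points of $E_\eps$, each of index greater than $k$. There are a neighborhood $U$ of $\mathcal K$ and $\kappa>0$ with the following property. For every $\theta>0$, each sweepout $\gamma$ is homotopic to a sweepout $\gamma'$ with
\[E_\eps(\gamma'_t)\leq E_\eps(\gamma_t)+\theta\ \text{ for all }t,\qquad
E_\eps(\gamma'_t)\leq E_\eps(\gamma_t)+\theta-\kappa\ \text{ if }\gamma_t\in U.\]
\end{lemma}
\begin{proof}
By compactness and continuity of the Hessian, we can find balls $B_{\rho_i}(u_i)$, $1\leq i\leq m$, covering $\mathcal K$, subspaces $V_i\subset C^\infty(S^2,\R^N)$ of dimension $k+1$, and $b>0$ as follows. The ball $B_{3\rho_i}(u_i)$ contains no constant map. For $v$ in this ball, the function $X\mapsto E_\eps(\Pi(v+X))$ has Hessian at most $-2b$ on $\{X\in V_i:|X|\leq\rho_i\}$.

Let $U=\bigcup_iB_{\rho_i}(u_i)$. Let $\chi_i:\mathcal N\to[0,1]$ be continuous, supported in $B_{3\rho_i}(u_i)$, and equal to one on $B_{2\rho_i}(u_i)$. Fix a small $s>0$, and modify the sweepout in $m$ steps.

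At step $i$, denote the current sweepout again by $\gamma$. Let $w(t)\in V_i$ be the gradient of $X\mapsto E_\eps(\Pi(\gamma_t+X))$ at $X=0$. Since $\dim V_i>k$, the map $w:D^k\to V_i$ can be uniformly approximated by a nowhere vanishing continuous map $\tilde w$. The unit field $e=-\tilde w/|\tilde w|$ satisfies $\langle w,e\rangle\leq|w-\tilde w|$, and we arrange that $s|w-\tilde w|\leq\theta/m$. Replace $\gamma_t$ by $\Pi(\gamma_t+s\chi_i(\gamma_t)e(t))$. This is a homotopic sweepout, and by Taylor's formula $E_\eps$ increases by at most
\[\theta/m-bs^2\chi_i(\gamma_t)^2.\]
Choose $s$, independently of $\gamma$ and $\theta$, so that the total displacement in all steps is less than $\min_i\rho_i$. A slice that starts in $B_{\rho_i}(u_i)$ then has $\chi_i=1$ at step $i$. Take $\kappa=bs^2$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}
Let $W_\eps$ be the min-max value of $E_\eps$ over the sweepouts in $\Omega_\beta$ that are continuous into $\mathcal N$. It is nondecreasing in $\eps$, and smooth approximation gives $W_\eps\to W$ as $\eps\to0$. Its derivative is integrable near zero, while $1/(\eps\log(1/\eps))$ is not. Hence there are points of differentiability $\eps_j\to0$ with
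\begin{equation}\label{entropy}
\eps_j\log(1/\eps_j)\,W'_{\eps_j}\to0.
\end{equation}

Fix $\eps=\eps_j$ and put $L=W'_\eps+2$. Choose $\delta_l\downarrow0$ and sweepouts $\gamma^l$ with $\max_tE_{\eps+\delta_l}(\gamma_t^l)\leq W_\eps+L\delta_l$. At stage $l$, call a map \emph{high} if $E_\eps\geq W_\eps-\delta_l$. High slices of $\gamma^l$ satisfy $B\leq L+1$. Let $\mathcal K$ be the set of critical points of $E_\eps$ that are subsequential limits of high slices as $l\to\infty$. It is compact by the Palais--Smale condition. On it, $E_\eps=W_\eps$ and $B\leq L+1$.

We claim that $\mathcal K$ contains a point of index at most $k$. Otherwise take $U$ and $\kappa$ from Lemma \ref{unstable}. Let $\tilde\gamma^l$ be the image of $\gamma^l$ under the negative gradient flow of $E_\eps$ at time one. If $\tilde\gamma_t^l$ is high, then so is $\gamma^l_t$, and along the flow line
\[\int_0^1|\nabla E_\eps|^2\leq(L+1)\delta_l.\]
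Such a flow line is short and contains a point of small gradient. By the Palais--Smale condition, all high slices of $\tilde\gamma^l$ lie in $U$ for large $l$. Lemma \ref{unstable} with $\theta=\delta_l/2$ now gives a sweepout with $\max E_\eps<W_\eps$, which is impossible.

We have found critical points $v_j$ of $E_{\eps_j}$ with index at most $k$, with $E_{\eps_j}(v_j)=W_{\eps_j}$, and with $B(v_j)\leq W'_{\eps_j}+3$. By \eqref{entropy}, $E(v_j)\to W$ and Theorem \ref{Lamm} applies. So a subsequence bubble converges to a collection $\{u_i\}$ realizing $W$. Each $v_j$ is a $W^{2,2}$ limit of slices of almost optimal sweepouts. Sufficiently close slices form a min-max sequence with the same bubble limit.

For each $i$, choose a space of dimension $\Index(u_i)$ of maps $X\in C^\infty(S^2,\R^N)$ on which the Hessian of $E(\Pi(u_i+X))$ is negative definite. By logarithmic cutoff, we may take them compactly supported in $S^2\setminus Z_i$. Use the fields $X\circ\phi_{i,j}^{-1}$ to vary $v_j$. The second variation of $E$ converges to that at $u_i$, by conformal invariance and smooth convergence. The second variation of $\eps_jB$ is $O(\eps_j/r_{i,j}^2)$, which tends to zero. Fields belonging to different $i$ have disjoint supports. Therefore $v_j$ has index at least $\sum_i\Index(u_i)$ for large $j$, and this sum is at most $k$.\qed

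\section{Stable Lemma}\label{secstable}

From now on $k=1$. Let $\Sigma$ be a finite disjoint union of embedded minimal spheres and projective planes, and let $r$ be the distance to $\Sigma$. We use the normal exponential map to write nearby points as $(x,v)$, with $v\in\nu_x$, and put $\pi(x,v)=x$ and $R=\nabla(r^2/2)$. The normal connection splits tangent vectors into horizontal and vertical parts. For a two-plane $T$ with orthonormal basis $X_a+Y_a$, $a=1,2$, split in this way, set $\tau^2=|Y_1|^2+|Y_2|^2$. The following computation is familiar; compare \cite{TW}.

\begin{lemma}\label{hess}
Near $\Sigma$, for every two-plane $T$ at $(x,v)$,
\begin{equation}\label{div}
\Div_TR=\tau^2-\langle Pv,v\rangle+O(r^3+r\tau^2).
\end{equation}
There is $C_0>0$ such that the maps $(x,v)\mapsto(x,sv)$, $0\leq s\leq1$, multiply two-dimensional area by at most $1+C_0r^2$ near $\Sigma$.
\end{lemma}
\begin{proof}
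For horizontal $X$ and vertical $Y$, the expansion of Jacobi fields gives
\[g(X,X)=(1+O(r))|d\pi X|^2,\quad g(X,Y)=O(r^2)|X||Y|,\quad g(Y,Y)=(1+O(r^2))|Y|_\nu^2.\]
The flow of $R$ is fiberwise dilation, and $\nabla R=\frac12\mathcal L_Rg$. So the horizontal, mixed and vertical blocks of $\nabla R$ are $O(r)$, $O(r^2)$ and $\mathrm{Id}+O(r^2)$.

By the first and second variation formulas, the horizontal area element is $1-\frac12\langle Pv,v\rangle+O(r^3)$. Its logarithmic derivative along $R$ is the horizontal trace of $\nabla R$, which thus equals $-\langle Pv,v\rangle+O(r^3)$. The vectors $X_a$ are orthonormal up to an error $O(\tau^2+r^2\tau)$. Adding the three blocks and using $2r^2\tau\leq r^3+r\tau^2$ gives \eqref{div}.

In particular $\Div_TR\geq-Cr^2$. So the logarithm of the Jacobian of $(x,v)\mapsto(x,sv)$ on a fixed plane has $s$-derivative at least $-Csr^2$. Integrate from $s$ to $1$.
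\end{proof}

\begin{lemma}\label{coercive}
Let $v_j:S^2\to M$ be conformal branched immersions with uniformly bounded mean curvature and $\sup r\circ v_j\to0$. Suppose that they bubble converge in $C^1$ to strictly stable covers $u_i$ of components of $\Sigma$. Then there is $c>0$ such that, for large $j$, every section $V$ of $(\pi\circ v_j)^*\nu$ satisfies
\[\int\big(|\nabla V|^2-\langle PV,V\rangle\big)dA_{v_j}\geq c\int\big(|\nabla V|^2+|V|^2\big)dA_{v_j},\]
where gradients are taken in the induced metric.
\end{lemma}
\begin{proof}
Since $P$ is bounded, it is enough to bound the left side below by $c\int|V|^2dA$. If this fails, then along a subsequence there are $V_j$ with $\int|V_j|^2dA=1$ for which the left side has nonpositive upper limit. Their Dirichlet integrals are bounded. The Michael--Simon inequality \cite{MS}, applied to $|V_j|^2$, gives
\[\Big(\int|V_j|^4dA\Big)^{1/2}\leq C\int\big(|V_j||\nabla V_j|+|V_j|^2\big)dA\leq C.\]
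So a region of area $a$ contributes at most $C\sqrt a$ to $\int|V_j|^2dA$.

Add the branch points of $u_i$ to $Z_i$. On compact subsets of $S^2\setminus Z_i$, a subsequence of $V_j\circ\phi_{i,j}$ converges weakly in $W^{1,2}$ and strongly in $L^2$ to a section $V^i$ of $u_i^*\nu$. The area outside the images of large compact subsets is as small as we like. Hence
\[\sum_i\int|V^i|^2dA_{u_i}=1,\qquad\sum_iI_{u_i}(V^i)\leq0.\]
Each $V^i$ has finite Dirichlet integral, so it extends across $Z_i$ in $W^{1,2}$. This contradicts strict stability.
\end{proof}

Fix a smooth nondecreasing function $\psi$ with $\psi(s)=s$ for $s\leq1$ and $\psi(s)=2$ for $s\geq4$. For small $\eps>0$, define
\begin{equation}\label{G}
\varphi_\eps=\eps^2\psi(r^2/\eps^2),\qquad\Lambda=C_0+1,\qquad G_\eps=(1+\Lambda\varphi_\eps)g.
\end{equation}
Then $G_\eps=g$ on $\Sigma$, and $G_\eps\to g$ in $C^1$ as $\eps\to0$.

\begin{lemma}[Stable lemma]\label{stable}
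Suppose that every member of every collection realizing $W(g)$ is a strictly stable cover of a component of $\Sigma$. Then, for small $\eps$, every collection of $G_\eps$-harmonic spheres realizing $W(G_\eps)$ has image in $\Sigma$. Moreover $W(G_\eps)=W(g)$.
\end{lemma}
\begin{proof}
Clearly $W(G_\eps)\to W(g)$. Suppose that, for some $\eps_j\to0$, a collection realizing $W(G_{\eps_j})$ has a member $v_j$ not contained in $\Sigma$. By Lemma \ref{compact}, these collections have boundedly many members, and along a subsequence all members bubble converge. Together, the limits realize $W(g)$. So $v_j$ bubble converges to strictly stable covers, and $\sup r\circ v_j\to0$. The map $v_j$ is $g$-conformal, and its $g$-mean curvature is $O(|\nabla\varphi_{\eps_j}|)$. Thus Lemma \ref{coercive} applies.

Write $v_j=(\pi\circ v_j,V_j)$. The first variation of $G_{\eps_j}$-area along $R$ vanishes, and $R\varphi_{\eps_j}\geq0$. Therefore
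\[\int(1+\Lambda\varphi_{\eps_j})\Div R\;dA_{v_j}\leq0.\]
Along $v_j$ we have $\tau^2=(1+o(1))|\nabla V_j|^2$. So \eqref{div} gives
\[\int\big(|\nabla V_j|^2-\langle PV_j,V_j\rangle\big)dA\leq o(1)\int\big(|\nabla V_j|^2+|V_j|^2\big)dA.\]
By Lemma \ref{coercive}, $V_j=0$ for large $j$, a contradiction.

Realizing collections exist by Theorem \ref{upper}. Hence $W(G_\eps)$ and $W(g)$ are both nonnegative integer combinations of the areas of the components of $\Sigma$. These combinations form a discrete set, so the two widths agree for small $\eps$.
\end{proof}

\section{Deformation Theorem}

Keep $\Sigma$ as in Section \ref{secstable}; no stability is assumed until Proposition \ref{nostable}. Fix a small $\eps$ and write $G=G_\eps$, $\varphi=\varphi_\eps$, $\rho=\eps/2$. Constants may now depend on $\eps$. Areas without a subscript refer to $g$. Set
\[Q(u)=\int\varphi(u)\,dA_u,\qquad\text{so that}\qquad\Area_G(u)=\Area(u)+\Lambda Q(u).\]
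Since $\varphi\geq\rho^2$ on $\{r\geq\rho\}$, the area of $u$ in that region is at most $Q(u)/\rho^2$.

\begin{theorem}[Deformation Theorem]\label{deformation}
Assume that $h$ is injective. There is $\eta>0$ with the following property. Let $\gamma\in\Omega_\beta$ be smooth, let $c>0$, and suppose that $Q(\gamma_t)<\eta$ whenever $\Area_G(\gamma_t)\geq c$. Then $W(g)\leq c$.
\end{theorem}

We work with smooth maps into $\tM$, and lift $r,\pi,\varphi$. Each component $S$ of the preimage of $\Sigma$ is a sphere or a projective plane. Fix a conformal covering $\sigma_S:S^2\to S$, and let $\bar\sigma_S$ be its composition with a reflection of $S^2$.

\subsection{Sums and degrees}
Write $u\approx v$ if $u$ and $v$ are joined by a smooth homotopy along which the area measure on $\tM$ is constant. Two kinds of homotopy have this property. One is reparametrization by degree one maps of $S^2$ with nonnegative Jacobian. The other is a modification on a region where all the maps have rank at most one. Such zero-area modifications go back at least to White \cite{W1}.

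To define the \emph{sum} $w_1\#\cdots\#w_m$ of maps $w_i:S^2\to\tM$, choose $m$ disjoint discs in $S^2$. On a smaller disc inside the $i$-th one, use $w_i$ composed with an orientation preserving map that collapses the boundary to a point. On the remaining annulus, follow radially a path to a base point of $\tM$. Send everything else to the base point. Discs and attaching points can be moved by isotopies, and paths can be deformed because $\tM$ is simply connected. Hence, up to $\approx$:
\begin{itemize}
\item the sum is well defined, commutative and associative, and constant maps are neutral;
\item a map that is constant near each of finitely many disjoint circles is the sum of the spheres into which the circles cut it.
\end{itemize}
A homotopy of one summand extends to the sum by dragging its path, and the area measures add. If $S$ is a projective plane, then $\bar\sigma_S\approx\sigma_S$, because $\sigma_S$ is invariant under an orientation reversing involution.

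Let $\eta_0>0$ be small and suppose that $Q(u)<\eta_0$. Call $t\in(\rho,3\rho/2)$ a \emph{cutting level} if it is a regular value of $r\circ u$ and the image of $\{r\circ u=t\}$ has total length $\ell<2\eta_0/\rho^3$. By the coarea formula there is a cutting level with
\begin{equation}\label{length}
\ell\leq2Q(u)/\rho^3.
\end{equation}
Cut $S^2$ along the circles $\{r\circ u=t\}$. Cap both sides of each circle with the geodesic cone over its image, with vertex on that image. The cones have total area at most $C\ell^2$ and lie in $\{r<\eps\}$. This produces \emph{inner spheres}, coming from $\{r\circ u\leq t\}$, and \emph{outer spheres}. When \eqref{length} holds, the outer spheres have total area at most $CQ(u)$.

An inner sphere $w$ lies in the $\eps$-neighborhood of a single $S$, and $\pi\circ w=\sigma_S\circ\hat w$ for some $\hat w:S^2\to S^2$. Let $d_S(u)$ be the sum of the degrees of these maps $\hat w$. We take it in $\mathbb Z$ if $S$ is a sphere and in $\mathbb Z/2$ if $S$ is a projective plane. It does not depend on the choice of lifts. Put $d(u)=(d_S(u))_S$.

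\begin{lemma}\label{degree}
If $\eta_0$ is small, $d(u)$ is independent of the cutting level and is constant along smooth homotopies in $\{Q<\eta_0\}$.
\end{lemma}
\begin{proof}
Let $t<t'$ be cutting levels. Each component $D$ of $\{r\circ u\leq t\}$ lies in a component $D'$ of $\{r\circ u\leq t'\}$. Choose the lift for $D$ to agree with that for $D'$. Compute degrees by integrating the pullback of the area form of $\sigma_S$. The degree for $D'$ and the sum of the degrees for all $D\subset D'$ then differ by integrals over the cones and over $D'\cap\{r\circ u\geq t\}$. These are at most $C\eta_0<1$, so the two integers agree. Finally, a cutting level for $u$ is one for all $C^1$-close maps, and gives the same degrees.
\end{proof}

\subsection{Normal form}
Let $\mathbf n(u)$ be the sum, over all $S$, of $d_S(u)$ copies of $\sigma_S$. A negative number of copies means copies of $\bar\sigma_S$, and for projective planes the number is $0$ or $1$. Up to $\approx$, this map depends only on $d(u)$.

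\begin{lemma}\label{normal}
There is $\eta\in(0,\eta_0)$ such that, for every $u$ with $Q(u)<\eta$ and every $\theta>0$, there is a smooth homotopy from $u$ to $\mathbf n(u)$ along which
\[Q<\eta_0\qquad\text{and}\qquad\Area\leq\Area_G(u)+\theta.\]
\end{lemma}
\begin{proof}
Choose a cutting level satisfying \eqref{length}. Below, $o(1)$ denotes errors that can be made arbitrarily small for the given $u$.

\emph{Step 1: pinching.} Reparametrize $u$ so that it is independent of the transverse variable on a collar of each cutting circle. In normal coordinates at the vertex of the cone, multiply $u$ on the collar by $1-s\lambda$, $0\leq s\leq1$. Here $\lambda$ is a function of the transverse variable that rises monotonically from $0$ to $1$, stays there on an interval, and returns monotonically to $0$. The collar covers at most two copies of the cone, so $\Area$ and $Q$ increase by at most $C\ell^2$. The result is $\approx$ the sum of the inner and outer spheres.

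\emph{Step 2: contracting the outer spheres.} Let $w$ be an outer sphere and let $g_0$ be the round metric. Uniformizing $w^*g+\delta g_0$ for small $\delta$, we reparametrize $w$ by an isotopy so that $E(w)\leq\Area(w)+o(1)$. This energy is small if $\eta$ is. By \cite{St1}, the harmonic map flow from a map of small energy is smooth for all time, decreases energy, and subconverges in $C^0\cap W^{1,2}$ to a constant. Follow it until the map is close to a constant, and then contract in normal coordinates. The area stays below $\Area(w)+o(1)$.

\emph{Step 3: projecting the inner spheres.} Apply $(x,v)\mapsto(x,sv)$, with $s$ going from $1$ to $0$. The inner spheres lie where $\varphi=r^2$. So by Lemma \ref{hess} their total area increases by at most $C_0Q(u)+C\ell^2$. Each of them now has the form $\sigma_S\circ\hat w$.

\emph{Step 4: removing folds.} Let $\omega$ be the area form of $\sigma_S$, with total mass $a$, and let $n(y)=\#\hat w^{-1}(y)$. The area of $\sigma_S\circ\hat w$ is $A=\int n\,\omega$. Choose a regular value $y_0$ with $n(y_0)a\leq A$, and a closed disc $D$ around it that is evenly covered by $\hat w$. By Moser's theorem we may identify $(S^2,\omega)$ with a round sphere, and take $D$ to be a cap.

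For small $\delta$, let $\omega_1$ be a rotationally symmetric area form of mass $a$ that equals $\delta\omega$ outside $D$. Let $f_s$ be the rotationally symmetric isotopy with $f_0=\mathrm{id}$ and $f_s^*\omega=(1-s)\omega+s\omega_1$. Then
\[\Area(\sigma_S\circ f_s\circ\hat w)=\int n\,f_s^*\omega\leq(1-s)A+s\big(n(y_0)a+\delta A\big)\leq(1+\delta)A.\]
Next shrink the small cap $f_1(S^2\setminus D)$ to its center, through rotationally symmetric maps that do not increase area on the cap and are injective off it. The area stays below $n(y_0)a+\delta A$. The final map of $S^2$ to itself sends each of $n(y_0)$ disjoint open discs diffeomorphically onto a punctured sphere, and is constant elsewhere. So $\sigma_S\circ\hat w$ has become a sum of copies of $\sigma_S$ and $\bar\sigma_S$, whose signed number is $\deg\hat w$.

\emph{Step 5: cancelling.} Up to $\approx$, the map $\sigma_S\#\bar\sigma_S$ is $\sigma_S$ composed with a rotationally symmetric map whose polar distance rises from $0$ to $\pi$ and returns to $0$. Multiplying this polar distance by $s\in[0,1]$ contracts the map with nonincreasing area. Cancelling all such pairs gives $\mathbf n(u)$.

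Throughout these steps,
\[\Area\leq\Area(u)+C_0Q(u)+C\ell^2+o(1),\qquad Q\leq CQ(u)+o(1).\]
For small $\eta$, \eqref{length} gives $C\ell^2\leq Q(u)$, and also $CQ(u)<\eta_0/2$. Since $\Lambda=C_0+1$, the lemma follows.
\end{proof}

The next proof follows Almgren's argument for families of small cycles \cite{A}.

\begin{lemma}\label{loop}
If $\eta_0$ is small, every smooth loop $u_t$ in $\{Q<\eta_0\}$ defines a null-homologous map $S^2\times S^1\to\tM$.
\end{lemma}
\begin{proof}
Apply the Federer--Fleming deformation theorem \cite{FF} with a triangulation lifted from $M$. It gives $\mu,C>0$ such that every compactly supported integral cycle in $\tM$, of dimension two or three and mass $m<\mu$, bounds an integral current of mass at most $Cm$.

Let $F:\tM\to\tM$ be the lift of a smooth map of $M$ obtained by radial contraction, so that $F$ is homotopic to the identity and $F=\pi$ on $\{r\leq\eps\}$. Consider the integral cycles
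\[T_t=(F\circ u_t)_\#[S^2]-\sum_Sd_S(u_t)\,(\sigma_S)_\#[S^2].\]
The terms for projective planes are zero, and by Lemma \ref{degree} the sum does not depend on $t$. This sum is the image under $F$ of the inner spheres. So $T_t$ is the image of the outer spheres, and has mass at most $C\eta_0$. Write $T_t=\partial A_t$ with $A_t$ of mass at most $C\eta_0$.

Subdivide $S^1$ so that the three-chain $J_i$ swept out by $F\circ u_t$ over $[t_i,t_{i+1}]$ has mass at most $\eta_0$. Then $J_i-A_{t_{i+1}}+A_{t_i}$ is a cycle of mass at most $C\eta_0<\mu$, so it is a boundary. Summing over $i$ shows that $\sum_iJ_i$ is a boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deformation}]
Take $\eta$ from Lemma \ref{normal}, lift $\gamma$ to $\tM$, and fix $\theta>0$. Finitely many components $(a,b)$ of $\{t:\Area_G(\gamma_t)>c\}$ cover the compact set $\{t:\Area_G(\gamma_t)\geq c+\theta\}$. On each $[a,b]$ we have $Q(\gamma_t)<\eta$, and at its endpoints $\Area_G=c$.

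By Lemma \ref{degree}, $\mathbf n(\gamma_a)\approx\mathbf n(\gamma_b)$. By Lemma \ref{normal}, we can therefore join $\gamma_a$ to $\gamma_b$ by a path with $Q<\eta_0$ and $\Area\leq c+\theta$. Replace $\gamma|_{[a,b]}$ by this path on each of the intervals. All slices of the new sweepout have $g$-area at most $c+\theta$.

By Lemma \ref{loop}, the old and new maps $S^3\to\tM$ are homologous. As $h$ is injective, they are homotopic. Theorem \ref{CM} gives $W(g)\leq c+\theta$, and $\theta$ was arbitrary.
\end{proof}

The following consequence holds in every dimension and for every metric.

\begin{proposition}\label{nostable}
Let $h$ be injective, let $\beta\in\pi_3(M)$ be nontrivial, and let $\Sigma$ be a finite disjoint union of embedded minimal spheres and projective planes. Then some collection realizing $W$ has a member that is not a strictly stable cover of a component of $\Sigma$.
\end{proposition}
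\begin{proof}
Suppose not. Choose $G=G_\eps$ by Lemma \ref{stable}, and $\eta$ by Theorem \ref{deformation}. Take the sweepouts $\gamma^j$ of Theorem \ref{CM} for $G$. Replace them by smooth approximations that change $\Area_G$ and $Q$ by $o(1)$.

The functional $Q$ is continuous under varifold convergence, and vanishes on the collections realizing $W(G)$. So $\Area_G(\gamma^j_{t_j})\to W(G)$ along a subsequence implies $Q(\gamma^j_{t_j})\to0$. Hence, for large $j$, every slice of $\gamma^j$ with $\Area_G\geq W(G)-1/j$ has $Q<\eta$. Theorem \ref{deformation} gives $W(g)\leq W(G)-1/j$, contradicting $W(G)=W(g)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $g$ be generic in the sense of Proposition \ref{generic}. By Theorem \ref{upper}, some collection of total index at most one realizes $W$. By (G1), it consists of covers of disjoint embedded surfaces $\Sigma_1,\dots,\Sigma_p$, with coverings $\sigma_i$ and total degrees $m_i\geq1$. Thus $W=\sum_im_iE(\sigma_i)$. By (G1) and (G2), \emph{every} collection realizing $W$ consists of covers of the same surfaces with the same total degrees. All such collections define the same varifold, and it is the limit of a min-max sequence. So it suffices to find one of total index one.

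If the collection we started with has total index one, we are done. Otherwise its members are stable. Then $\lambda_1(\sigma_i)\geq0$, and (G1) gives $\lambda_1(\sigma_i)>0$ for all $i$. By Proposition \ref{nostable}, some $\Sigma_i$ has a cover of degree $d\leq m_i$ that is not strictly stable. By (G3), it has a cover $u$ of degree $d$ and index one. Take $u$, together with $m_i-d$ copies of $\sigma_i$ and $m_l$ copies of $\sigma_l$ for each $l\neq i$. This collection has total energy $W$ and total index one.\qed

\section{Widths Realized by Stable Spheres}

\subsection{Proof of Theorem \ref{examples}}
Let $\Sigma$ be the union of the given spheres, with the unit round metric $g_0$ on each component. Identify a neighborhood of $\Sigma$ with $\{r=|v|<2\}$ in its normal bundle, which we equip with a fiber metric and a metric connection $D$. Let $\chi\geq0$ be smooth, equal to one on $[0,1/4]$ and to zero on $[1/2,\infty)$. On $\{r\leq1\}$ set
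\[g_\eps=\big(\eps^2\chi(r)+r^2\big)\pi^*g_0+|Dv|^2,\]
and extend it to $M$ independently of $\eps$.

For small $\eps$, the coefficient $\eps^2\chi+r^2$ has positive derivative for $r>0$. The level sets of $r$ therefore expand in all directions, and $r^2$ is strictly convex on $\{0<r<1\}$. So a harmonic sphere contained in $\{r<1\}$ lies in $\Sigma$. The metric does not depend on $\eps$ outside $\{r<1/2\}$. By the monotonicity formula, every other harmonic sphere has energy at least some $a_0>0$ independent of $\eps$. Also, $\Sigma$ is totally geodesic, with $P=-2\eps^{-2}\mathrm{Id}$.

Slice the given representative of $\beta$. The part mapped to the arcs has no area, so the slices have $g_\eps$-area at most $C\eps^2$. By Theorem \ref{CM} we can fix $\eps$ with $W(g_\eps)<a_0$.

We claim that all metrics near $g_\eps$ have the required property. Otherwise there are $g_j\to g_\eps$ smoothly and unstable $g_j$-harmonic spheres $v_j$ of energy at most $W(g_j)$. Since $W(g_j)\to W(g_\eps)<a_0$, Lemma \ref{compact} shows that a subsequence of the images approaches $\Sigma$.

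Since $P<0$, the implicit function theorem gives $g_j$-minimal surfaces $\Sigma_j\to\Sigma$ smoothly, and their fields $P_j$ are uniformly negative. Formula \eqref{div} for $(g_j,\Sigma_j)$ holds with uniform constants. It gives $\Div_TR_j\geq cr_j^2$ on a fixed neighborhood of $\Sigma$. Integrating over $v_j$, we find that $v_j$ lies in $\Sigma_j$. But $P_j<0$ makes every cover of $\Sigma_j$ strictly stable, a contradiction.

Finally, let $\dim M\geq5$ and $h(\beta)=0$. Let $X$ be the two-skeleton of $\tM$. The relative Hurewicz theorem gives $\pi_3(\tM,X)\cong H_3(\tM,X)$. So $\beta$ vanishes in $\pi_3(\tM,X)$ and comes from $\pi_3(X)$. A simply connected two-complex is homotopy equivalent to a wedge of two-spheres, so $\beta$ factors through a finite such wedge. By general position, the spheres can be homotoped in $M$ to disjoint embeddings, joined to the base point by arcs. This gives the required representative.\qed

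\appendix
\section{}\label{appA}

\begin{proof}[Proof of Lemma \ref{compact}]
In the fixed embedding of $(M,g)$, we have $\Delta v_j=\Gamma_j(v_j)(\nabla v_j,\nabla v_j)$, where $\Gamma_j$ converges uniformly to the corresponding tensor for $g$. In particular $|\Delta v_j|\leq C|\nabla v_j|^2$.

Smooth solutions of this inequality with small energy on the unit disc satisfy
\[\sup_{B_{1/2}}|\nabla v|^2\leq C\int_{B_1}|\nabla v|^2,\]
together with interior $C^{1,\alpha}$ bounds. Indeed, rescaling at a maximum point of $(1-|x|)|\nabla v|$ and using $W^{2,p}$ estimates shows that a large gradient costs a definite amount of energy. Once the gradient is bounded, linear estimates apply. Using this estimate on large discs of $\mathbb C$ gives the lower bound on the energy.

The usual extraction of bubbles \cite{SU,P} now applies, and the limits are $g$-harmonic. It leaves finitely many necks, which are cylinders $[a_j,b_j]\times S^1$ on which $\sup|\nabla v_j|$ is as small as we like. We must show that the necks have small energy and small diameter.

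Write $v=v_j$, use coordinates $(t,\theta)$, and let $\bar v(t)$ be the average over the circle. Since $v$ is $g_j$-conformal, $|v_\theta|^2\geq\frac13|\nabla v|^2$ for large $j$. Hence
\[\frac{d}{dt}\int_{S^1}v_t\cdot(v-\bar v)=\int_{S^1}\Big(|v_t-\bar v_t|^2+|v_\theta|^2+\Delta v\cdot(v-\bar v)\Big)\geq\frac14\int_{S^1}|\nabla v|^2.\]
Let $e(T)$ be the energy on $[a_j+T,b_j-T]\times S^1$. Integrating, and using the Poincar\'e inequality on the two boundary circles, gives $e(T)\leq-Ce'(T)$. Thus $e(0)\leq C\sup|\nabla v|^2$ and $e(T)\leq e(0)\exp(-T/C)$. By the gradient estimate, the diameter of the neck is at most $C\sup|\nabla v|$.
\end{proof}

\section{}\label{appB}

This appendix proves the properties of generic metrics used in Theorem \ref{main}.

\begin{proposition}\label{generic}
If $\dim M\geq5$, a generic metric has the following properties.
\begin{enumerate}
\item[(G1)] Every harmonic sphere is a cover of an embedded minimal sphere or projective plane. Distinct such surfaces are disjoint, and zero is not an eigenvalue of $I_\sigma$ for any of their coverings $\sigma$.
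\item[(G2)] The areas of these surfaces are linearly independent over $\mathbb Q$.
\item[(G3)] If $\sigma$ is strictly stable and some cover of degree $d$ is not, then some cover of degree $d$ has index one.
\end{enumerate}
\end{proposition}

We use three known results. A closed branched minimal surface, orientable or not, is \emph{prime} if it is not a nontrivial branched cover of another one. Every harmonic sphere covers a prime sphere or projective plane.
\begin{itemize}
\item For a generic metric in dimension at least four, prime minimal surfaces have no branch points (Moore \cite{Mo}; for the passage from metrics of finite regularity to smooth ones, see \cite{W3}).
\item For a generic metric, no closed immersed minimal submanifold has a nonzero normal Jacobi field (White \cite{W3}).
\item For a generic metric in any conformal class, every closed immersed minimal submanifold of multiplicity one, possibly disconnected, is self-transverse (White \cite[Theorem 1]{W4}). For surfaces in dimension at least five, this means embedded.
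\end{itemize}
Property (G3) needs a new argument.

\begin{lemma}\label{indexone}
Let $\Sigma$ be an embedded minimal sphere or projective plane with $\lambda_1(\sigma)>0$, and suppose that some cover of degree $d$ has $\lambda_1\leq0$. Then there are metrics arbitrarily close to $g$ for which $\Sigma$ is minimal and some cover of degree $d$ has $\lambda_1<0<\lambda_2$.
\end{lemma}
\begin{proof}
Let $Y$ be a small symmetric endomorphism field of $\nu$, and let $\chi$ be a fixed cutoff equal to one near $r=0$. For the metric $(1+\frac12\chi(r)\langle Yv,v\rangle)g$, the surface $\Sigma$ is minimal, with the same induced metric and normal connection, and $P$ becomes $P-Y$. Let $\lambda_1(Y,f)$ be the first eigenvalue of $u=\sigma\circ f$ for this metric, and let $\mathcal E$ be its eigenspace.

Adding a multiple of the identity to $Y$ shifts all eigenvalues. So it suffices to find, for given $\delta>0$, a map $f$ and a field $Y$ in a given open neighborhood of zero with $|\lambda_1(Y,f)|<\delta$ and $\dim\mathcal E=1$.

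Call $f\in\Rat_d$ \emph{good} if the branch points of $\sigma\circ f$ are simple and have distinct images. The good maps form an open set of full measure. Call $(Y,f)$ \emph{admissible} if $Y$ is in the given neighborhood, $f$ is good, and $|\lambda_1(Y,f)|<\delta$.

\emph{Step 1: variation of the eigenvalue.} After identifying nearby bundles by parallel transport, our quadratic forms depend smoothly on the parameters. So $\lambda_1$ is locally Lipschitz. Along a smooth curve of parameters, let $\mathcal D$ be the derivative of the form $I_u(V)-\lambda\int|V|^2dA_u$, restricted to $\mathcal E$, with $\lambda$ frozen at the initial first eigenvalue. By first order perturbation theory, the right derivative of $\lambda_1$ is the minimum of $\mathcal D$ on the unit sphere of $\mathcal E$. For small positive times, the first eigenspace is smoothly close to a subspace of the space $\mathcal E_0\subset\mathcal E$ on which this minimum is attained. In particular, the multiplicity drops if $\mathcal D$ is not constant on the unit sphere.

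If we vary $Y$, then $\mathcal D(V)=\int\langle\dot YV,V\rangle dA_u$. If we vary a good $f$, then $\dot u=du(\xi)$, where $\xi=\dot f/f'$ is a meromorphic vector field with at most simple poles at the branch points. At each branch point $p$, fix a complex coordinate $\zeta$ and let $a_p$ be the residue of $\xi$. Using the complex bilinear extension of the metric, set
\[H_p(V)=\langle\nabla_\zeta V,\nabla_\zeta V\rangle(p).\]
We claim that, for an absolute constant $c\neq0$,
\begin{equation}\label{residue}
\mathcal D(V)=c\sum_p\operatorname{Re}\big(a_pH_p(V)\big).
\end{equation}

To see this, regard
\[\int|\nabla V|^2+\tfrac12\int\langle(Y-P-\lambda)V,V\rangle|du|^2\]
as a conformally invariant functional of the pair $(u,V)$. Its variation in $u$ is linear in $\dot u$ and $\nabla\dot u$, with bounded coefficients. So it is the limit of the variations in the directions $du(\chi_s\xi)$, where $\chi_s$ cuts off discs of radius $s\to0$ around the branch points. Since $V$ is critical, each of these equals the variation obtained by composing both $u$ and $V$ with the flow of $\chi_s\xi$. In that variation the second integral contributes nothing, because $u$ is conformal. The first contributes a fixed nonzero multiple of
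\[\operatorname{Re}\int\langle\nabla_\zeta V,\nabla_\zeta V\rangle\,\xi\,\partial_{\bar\zeta}\chi_s,\]
which tends to $\pi\sum_p\operatorname{Re}(a_pH_p(V))$. This proves \eqref{residue}.

The tangent space of $\Rat_d$ consists of the holomorphic sections of a line bundle of degree $2d$, and there are $2d-2$ branch points. So the $a_p$ can be prescribed arbitrarily.

\emph{Step 2: marked pairs exist.} Call an admissible pair \emph{marked} if $H_p(V)\neq0$ for some $p$ and some $V\in\mathcal E$. For $f_j(z)=j^{-1}\sum_{l=1}^d(z-l)^{-1}$, the maps $\sigma\circ f_j$ bubble converge to $d$ copies of $\sigma$. By Lemma \ref{coercive}, $\lambda_1(0,f_j)>0$ for large $j$. Since $\Rat_d$ is connected, $\lambda_1(0,\cdot)$ has a zero.

If no pair $(0,f)$ were marked, \eqref{residue} would show that this locally Lipschitz function has zero derivative almost everywhere on $\{|\lambda_1|<\delta\}$. Its zero set would be open and closed, so it would vanish identically. This is false.

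\emph{Step 3: least multiplicity.} Choose a marked pair with $\dim\mathcal E$ minimal, and a branch point $p$ with $H_p\not\equiv0$ on $\mathcal E$. Suppose that $\dim\mathcal E\geq2$.

Assume first that $H_p$ is not constant on the unit sphere of $\mathcal E$. By \eqref{residue}, we can vary $f$ so that $\mathcal D=\operatorname{Re}(aH_p)$ is nonconstant there and has a negative minimum. Then $\mathcal E_0\neq\mathcal E$, and $H_p$ does not vanish on $\mathcal E_0\setminus\{0\}$. Nearby pairs along this curve are marked and have smaller multiplicity, a contradiction.

So $H_p$ is a nonzero constant on the unit sphere. By minimality again, every variation of $Y$ gives a form $\mathcal D$ that is constant on the unit sphere. This means that the field
\[\Theta(y)=\sum_{x\in u^{-1}(y)}V(x)\otimes V(x),\]
defined for regular values $y$, is the same for all unit $V\in\mathcal E$.

Near $p$, choose coordinates in which $u(\zeta)=\zeta^2$. Since $f$ is good,
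\[u^*\Theta=V(\zeta)\otimes V(\zeta)+V(-\zeta)\otimes V(-\zeta)+u^*\Theta',\]
where $\Theta'$ is smooth near $u(p)$. Apply the connection Laplacian of the $\zeta$-plane at $p$. It kills $u^*\Theta'$, because $u$ is conformal and $du(p)=0$. The eigenvalue equation also gives $\Delta V(p)=0$. What remains is $4L_VL_V^{*}$, where $L_V=\nabla V(p):\R^2\to\nu_{u(p)}$. So $L_VL_V^*$ is independent of the unit vector $V$.

The trace of $L_V^*L_V$ is then independent of $V$, and so is its trace-free part, which is determined by $H_p(V)\neq0$. Hence $L_V^*L_V$ is a fixed matrix with eigenvalues $s_1>s_2\geq0$. Let $e$ be a unit eigenvector for $s_1$. Then $L_Ve$ is an eigenvector of length $\sqrt{s_1}$ for the simple eigenvalue $s_1$ of the fixed operator $L_VL_V^*$. So it takes at most two values as $V$ ranges over the connected unit sphere of $\mathcal E$, and must be constant. It is also nonzero and odd in $V$, which is impossible. Therefore $\dim\mathcal E=1$.
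\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Consider the pairs consisting of a metric and a prime immersed minimal sphere or projective plane without normal Jacobi fields. By the implicit function theorem and second countability, they are covered by countably many continuous, locally unique families $\Sigma_a(g)$, defined on open sets $\mathcal O_a$ of metrics. By the first two cited results, for generic $g$ every harmonic sphere covers some $\Sigma_a(g)$, and the coverings $\sigma$ have no normal Jacobi fields. It remains to remove countably many nowhere dense sets.

The condition that $\Sigma_a(g)$ is embedded, and is equal to or disjoint from $\Sigma_b(g)$, is open in $\mathcal O_a\cap\mathcal O_b$. It is dense by the third cited result. This gives (G1).

Fix a nontrivial integer relation among the areas of finitely many families. On the open set where these surfaces are defined and disjoint, the relation is a closed condition. Multiply $g$ by $1+t\chi$, where $\chi\geq0$ is nonzero on one surface that occurs in the relation and vanishes on the others. Since the surfaces are minimal, the derivative of the relation in $t$ is a nonzero multiple of $\int\chi\,dA$. So the condition is nowhere dense, which gives (G2).

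Finally, let $U_{a,d}\subset\mathcal O_a$ be the set where $\Sigma_a(g)$ is embedded and has a cover of degree $d$ with $\lambda_1<0<\lambda_2$. It is open, because conformal parametrizations and eigenvalues vary continuously with $g$. By Lemma \ref{indexone}, a metric for which (G3) fails for $\Sigma_a(g)$ and $d$ lies in the nowhere dense set $\overline{U_{a,d}}\setminus U_{a,d}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} F. Almgren, \emph{The homotopy groups of the integral cycle groups}, Topology 1 (1962).
\bibitem{CZ} D. R. Cheng and X. Zhou, \emph{Existence of constant mean curvature 2-spheres in Riemannian 3-spheres}, Comm. Pure Appl. Math. 76 (2023).
\bibitem{CM} T. Colding and W. Minicozzi, \emph{Width and finite extinction time of Ricci flow}, Geom. Topol. 12 (2008).
\bibitem{EM} N. Ejiri and M. Micallef, \emph{Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. 1 (2008).
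\bibitem{FG} G. Fang and N. Ghoussoub, \emph{Morse-type information on Palais--Smale sequences obtained by min-max principles}, Comm. Pure Appl. Math. 47 (1994).
\bibitem{FF} H. Federer and W. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960).
\bibitem{GZ} R. Gao and M. Zhu, \emph{Min-max theory and existence of H-spheres with arbitrary codimensions}, arXiv:2407.11945.
\bibitem{J} J. Jost, \emph{Two-dimensional geometric variational problems}, Wiley, 1991.
\bibitem{L1} T. Lamm, \emph{Fourth order approximation of harmonic maps from surfaces}, Calc. Var. Partial Differential Equations 27 (2006).
\bibitem{L2} T. Lamm, \emph{Energy identity for approximations of harmonic maps from surfaces}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{LS} A. Lazer and S. Solimini, \emph{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type}, Nonlinear Anal. 12 (1988).
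\bibitem{MN1} F. C. Marques and A. Neves, \emph{Morse index and multiplicity of min-max minimal hypersurfaces}, Camb. J. Math. 4 (2016).
\bibitem{MN2} F. C. Marques and A. Neves, \emph{Morse index of multiplicity one min-max minimal hypersurfaces and topology}, Adv. Math. 378 (2021).
\bibitem{MM} M. Micallef and J. D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. 127 (1988).
\bibitem{MS} J. Michael and L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973).
\bibitem{Mi} A. Michelat, \emph{On the Morse index of critical points in the viscosity method}, arXiv:1806.09578.
\bibitem{Mo} J. D. Moore, \emph{Bumpy metrics and closed parametrized minimal surfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 358 (2006); correction, 359 (2007); revised version, arXiv:1012.3906.
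\bibitem{MR} J. D. Moore and R. Ream, \emph{Minimal two-spheres of low index in manifolds of positive complex sectional curvature}, arXiv:1409.3872.
\bibitem{P} T. Parker, \emph{Bubble tree convergence for harmonic maps}, J. Differential Geom. 44 (1996).
\bibitem{R} T. Rivi\`ere, \emph{Lower semi-continuity of the index in the viscosity method for minimal surfaces}, arXiv:1808.00426.
\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. 113 (1981).
\bibitem{St1} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. 60 (1985).
\bibitem{St2} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988).
\bibitem{Sun} Y. Sun, \emph{Morse index bound for minimal two spheres}, arXiv:2002.10603.
\bibitem{TW} C.-J. Tsai and M.-T. Wang, \emph{A strong stability condition on minimal submanifolds and its implications}, J. Reine Angew. Math. 764 (2020).
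\bibitem{W1} B. White, \emph{Mappings that minimize area in their homotopy classes}, J. Differential Geom. 20 (1984).
\bibitem{W2} B. White, \emph{A strong minimax property of nondegenerate minimal submanifolds}, J. Reine Angew. Math. 457 (1994).
\bibitem{W3} B. White, \emph{On the bumpy metrics theorem for minimal submanifolds}, Amer. J. Math. 139 (2017).
\bibitem{W4} B. White, \emph{Generic transversality of minimal submanifolds and generic regularity of two-dimensional area-minimizing integral currents}, arXiv:1901.05148.
\bibitem{Z} X. Zhou, \emph{On the multiplicity one conjecture in min-max theory}, Ann. of Math. 192 (2020).
\end{thebibliography}
\end{document}
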